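\documentclass[11pt, onecolumn, final]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}

\def\bs{\boldsymbol}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Rg{\bar{\mathcal R}}
\def\Pt{\tilde{\mathcal P}}

\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{On Tracking the Greedy Policy in Fading Multiple Access Channels - A Short Proof by Clipping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study utility maximization in a slowly fading Gaussian multiple-access channel. The main result
of ParandehGheibi, Eryilmaz, Ozdaglar and M\'edard is that one approximate gradient projection
iteration per time slot keeps the rates within an explicit distance of the greedy allocation. We
give a short, self-contained proof with the same block length and the same tracking radius, after
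correcting a misprint in the stepsize. The proof rests on one observation: if each user lowers its
rate by half the change in its own signal-to-noise ratio, stopping at zero, then a feasible rate
vector remains feasible. No submodularity, polymatroid theory or external convergence theorem is
needed. With other parameters, the same proof improves the exponent of the fading speed in the
radius from $1/6$ to $1/4$.
\end{abstract}

\section{Introduction}

The set of rates that a multiple-access channel can support moves with the fading, and a rate
allocation has to move with it. For linear utilities, Tse and Hanly \cite{TH} obtained optimal
allocations from the polymatroid structure of the capacity region. ParandehGheibi \emph{et al.}
\cite{PEOM} treated concave utilities. Their \emph{greedy} policy solves a convex program for every
channel state, while their \emph{approximate} policy spends one gradient projection iteration per
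slot. The statement they designate as their main result, \cite[Theorem 7]{PEOM}, bounds the distance
between the two policies in terms of the maximum speed of fading.

In this paper, we give a simpler proof of that theorem. The only earlier proof known to us is the
one in \cite{PEOM} and its conference version \cite{PEOM2}. It introduces a distance between
polyhedra based on relaxing their constraints, and bounds this distance for consecutive channel
states (Lemma 7 there). It converts that bound into a Euclidean one by using submodularity and the
description of the vertices of a polymatroid (Lemmas 2 and 11). It then compares the maximizers
(Lemma 6), and invokes a convergence rate theorem of Nedi\'c and Bertsekas \cite{NB} (Lemma 8). We
make two changes.

First, we remove the polyhedral part of the argument. The difficulty there comes from summarizing a
change of channel by a single number, after which one must decide which user gives up rate. We keep
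one number per user instead. This gives an explicit map from one capacity region into another, and
checking it takes two lines. The same observation shows that the approximate projection is feasible.

Second, we replace the convergence rate theorem by a single summation, with the tracking bound
serving as its own induction hypothesis. The summation applies the growth condition to the first
iterate, and so it covers the selection rule printed in \cite{PEOM}, which compares only $k-1$
iterates in a block of length $k$.

One correction to the statement is necessary. The stepsize printed in \cite[Theorem 7]{PEOM} has the
growth constant $A$ in the numerator, whereas the proof given there uses the value with $A$ in the
denominator. We prove the theorem for the latter value, and show in the Appendix that it fails for
the former. All numbering and all such remarks refer to the arXiv text of \cite{PEOM}.

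Several ingredients come from earlier work. The division into blocks, and the comparison of
maximizers in Lemma \ref{drift}, follow \cite{PEOM}. The one-step inequality for subgradient methods
and its telescoping are classical (see \cite{NB}). Their use in stages under a growth condition is
developed for fixed feasible sets by Yang and Lin \cite{YL} and by Johnstone and Moulin \cite{JM}.
Part (a) of Lemma \ref{clip} is a familiar fact about nondecreasing set functions (see
\cite[Ch.~44]{Sch} for background). Our contribution is the per-user map in part (b) and the shorter
route that it opens. No result from these works is assumed below.

The paper proceeds as follows. Section II sets up the model. Section III presents the clipping lemma
and the approximate projection. Section IV proves the tracking theorem and gives two by-products,
and Section V concludes.

As for notation, $\|\cdot\|$ is the Euclidean norm and $\mathcal M=\{1,\ldots,M\}$. For
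$\bs y\in\R^M$ and $S\subseteq\mathcal M$, we write $\bs y(S)=\sum_{i\in S}y_i$. The vector
$\bs y^+$ has components $\max\{y_i,0\}$.

\section{System Model}

There are $M$ transmitters with fixed powers $P_i$. The noise variance is normalized to one, as in
\cite[Lemma 7]{PEOM}; for noise variance $N_0$, replace $P_i$ by $P_i/N_0$ throughout. In channel
state $\bs h\in\R^M_+$, the capacity region is
\begin{equation}
C(\bs h)=\big\{\bs R\in\R^M_+:\ \bs R(S)\le f_{\bs h}(S)\ \text{for all } S\subseteq\mathcal M\big\},
\qquad f_{\bs h}(S)=\frac12\log\Big(1+\sum_{i\in S}h_iP_i\Big).
\end{equation}
The state in slot $n$ is $\bs H(n)$. The speed of fading is bounded by
$|H_i(n+1)-H_i(n)|\le\hat v^i$, and we set
\begin{equation}
\hat w=\frac12\sum_{i=1}^M\hat v^iP_i>0 .
\end{equation}
The tracking results hold for every sample path with this property.

\begin{definition}[Greedy Policy]
Given a concave utility $u:\R^M_+\to\R$, the greedy rate vector $\Rg(\bs h)$ is a maximizer of $u$
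over $C(\bs h)$.
\end{definition}

The following conditions are Assumptions 2 and 4 of \cite{PEOM}. Monotonicity of $u$, which is also
assumed there, will not be needed.

\begin{assumption}\label{ass}
There are positive constants $A$ and $B$ with the following properties.
\begin{itemize}
\item[(a)] At every $\bs R\in\R^M_+$, the utility has a subgradient $\bs g$ with $\|\bs g\|\le B$.
That is, $u(\bs z)-u(\bs R)\le\bs g^\top(\bs z-\bs R)$ for all $\bs z\in\R^M_+$. In particular,
$u$ is $B$-Lipschitz.
\item[(b)] For every state $\bs h$ taken by the fading process and every $\bs R\in C(\bs h)$,
$$u\big(\Rg(\bs h)\big)-u(\bs R)\ge A\,\|\Rg(\bs h)-\bs R\|^2 .$$
\end{itemize}
\end{assumption}

\section{Clipping and Approximate Projection}

For two states $\bs h$ and $\tilde{\bs h}$, let $\bs\Delta(\bs h,\tilde{\bs h})$ be the vector with
components $\frac12P_i|h_i-\tilde h_i|$. The next lemma contains everything that we use about the
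shape of the capacity region.

\begin{lemma}[Clipping]\label{clip}
Let $\bs h,\tilde{\bs h}\in\R^M_+$ and $\bs\Delta=\bs\Delta(\bs h,\tilde{\bs h})$.
\begin{itemize}
\item[(a)] If $\bs y\in\R^M$ satisfies $\bs y(S)\le f_{\bs h}(S)$ for all $S$, then
$\bs y^+\in C(\bs h)$.
\item[(b)] If $\bs R\in C(\bs h)$, then $\bs z=(\bs R-\bs\Delta)^+$ lies in $C(\tilde{\bs h})$, and
$\|\bs R-\bs z\|\le\|\bs\Delta\|$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
For (a), let $T=\{i\in S:y_i>0\}$. Then $\bs y^+(S)=\bs y(T)\le f_{\bs h}(T)\le f_{\bs h}(S)$.

For (b), the slope of $\log(1+x)$ on $x\ge0$ lies between zero and one, so
$$\bs R(S)-\bs\Delta(S)\le f_{\bs h}(S)-\bs\Delta(S)\le f_{\tilde{\bs h}}(S),
\qquad\text{for all } S .$$
Hence $\bs z\in C(\tilde{\bs h})$ by (a). Finally, $0\le R_i-z_i\le\Delta_i$ for every $i$.
\end{IEEEproof}

\begin{definition}[Approximate Projection]\label{projdef}
Given $\bs y\in\R^M$, visit the violated constraints in any order, and project the current point on
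the half-space $\{\bs x:\bs x(S)\le f_{\bs h}(S)\}$ of each. The positive part of the final point is
denoted by $\Pt_{\bs h}(\bs y)$.
\end{definition}

This is the construction of \cite[Definition 3]{PEOM} with two conventions made explicit. A
constraint that is already satisfied when its turn comes causes no move, and negative entries are
set to zero so that the result lies in the domain of $u$.

\begin{lemma}\label{proj}
We have $\Pt_{\bs h}(\bs y)\in C(\bs h)$, and
$\|\Pt_{\bs h}(\bs y)-\bs z\|\le\|\bs y-\bs z\|$ for all $\bs z\in C(\bs h)$.
\end{lemma}

\begin{IEEEproof}
The half-space projections never increase a coordinate, so a constraint that holds at some stage
holds from then on. Feasibility follows from Lemma \ref{clip}(a). Every operation, including the
positive part, is the Euclidean projection on a closed convex set containing $\bs z$, and so does not
increase the distance to $\bs z$.
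\end{IEEEproof}

Only these two properties are used below. The results therefore hold for any map that has them,
including the exact projection.

\section{Dynamic Rate Allocation}

\subsection{Approximate Rate Allocation Policy}

We write $\bs r_n=\Rg(\bs H(n))$ for the greedy rates in slot $n$, and $\bs x_n$ for the rates of
the following policy.

\begin{definition}[Approximate Policy]\label{policy}
Fix a block length $k\ge1$, a stepsize $\alpha>0$, and a number of candidates
$m\ge\max\{1,k-1\}$. Let $\bs x_0=\bs r_0$. In block $t=0,1,\ldots$, define
\begin{equation}\label{iter}
\bs R^0=\Pt_{\bs H(kt)}(\bs x_{kt}),\qquad
\bs R^{j+1}=\Pt_{\bs H(kt)}(\bs R^j+\alpha\bs g^j),\quad j\ge0,
\end{equation}
where $\bs g^j$ is any subgradient of $u$ at $\bs R^j$ of norm at most $B$. For
$kt<n\le k(t+1)$, let $\bs x_n$ be a vector of largest utility among
$\bs R^0,\ldots,\bs R^{m-1}$.
\end{definition}

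The index range printed in \cite[Definition 9]{PEOM} corresponds to $m=k-1$. Comparing all the
points produced by $k$ iterations corresponds to $m=k+1$. Both are covered.

We first deduce from the clipping lemma that the greedy rates move slowly.

\begin{lemma}\label{drift}
Under Assumption \ref{ass}, if $|n-l|\le k$, then
$\|\bs r_n-\bs r_l\|\le k\hat w+\sqrt{k\hat wB/A}$.
\end{lemma}

\begin{IEEEproof}
By symmetry, suppose that $u(\bs r_l)\le u(\bs r_n)$. The components of
$\bs\Delta(\bs H(n),\bs H(l))$ sum to at most $k\hat w$. Hence Lemma \ref{clip}(b) gives
$\bs z\in C(\bs H(l))$ with $\|\bs r_n-\bs z\|\le k\hat w$, and
$$A\|\bs r_l-\bs z\|^2\le u(\bs r_l)-u(\bs z)\le u(\bs r_n)-u(\bs z)\le Bk\hat w .$$
The triangle inequality finishes the proof.
\end{IEEEproof}

We now come to the tracking theorem, which is \cite[Theorem 7]{PEOM} with the stepsize corrected.

\begin{theorem}\label{main}
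Let Assumption \ref{ass} hold, and put $w'=\hat w+\sqrt{\hat wB/A}$. Run the approximate policy with
$$k=\bigg\lfloor\Big(\frac{2B}{Aw'}\Big)^{\frac23}\bigg\rfloor,\qquad
\alpha=\Big(\frac{16}{AB^2}\Big)^{\frac13}w'^{\frac23},$$
where $k\ge1$, so that the policy is defined. Then, for all $n\ge0$,
\begin{equation}\label{track}
\|\bs x_n-\bs r_n\|\le2\theta,\qquad\text{where }\
\theta=\Big(\frac{2B}{A}\Big)^{\frac23}w'^{\frac13}.
\end{equation}
\end{theorem}

\begin{IEEEproof}
Let $\kappa=(2B/(Aw'))^{2/3}$, so that $\theta=\kappa w'$ and $\alpha A=4/\kappa$. Since
$1\le k\le\kappa<m+3$, we have
\begin{equation}\label{three}
\alpha B^2=A\theta^2,\qquad \alpha A(m+3)\ge4,\qquad k\hat w+\sqrt{k\hat wB/A}\le\theta ,
\end{equation}
the last because its left side is at most $kw'$.

The bound (\ref{track}) holds for $n=0$. Assume that it holds for $n=kt$, and consider block $t$.
Put
$$d_j=\|\bs R^j-\bs r_{kt}\|,\qquad e_j=u(\bs r_{kt})-u(\bs R^j).$$
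By Lemma \ref{proj} and Assumption \ref{ass}(b), we have $d_0\le2\theta$ and $e_j\ge Ad_j^2$.

Suppose that $e_j>A\theta^2=\alpha B^2$ for every $j<m$. By Lemma \ref{proj} and the subgradient
inequality, for these $j$,
$$d_{j+1}^2\le\|\bs R^j+\alpha\bs g^j-\bs r_{kt}\|^2\le d_j^2-2\alpha e_j+\alpha^2B^2
<d_j^2-\alpha e_j .$$
Summing over $j<m$, and using $e_0\ge Ad_0^2$ and $e_j>A\theta^2\ge Ad_0^2/4$ for $j\ge1$, we get
$$d_0^2>\alpha\sum_{j=0}^{m-1}e_j\ge\alpha A\Big(1+\frac{m-1}{4}\Big)d_0^2\ge d_0^2,$$
which is absurd.

Therefore the candidate of largest utility has $e_j\le A\theta^2$, and so it lies within $\theta$ of
$\bs r_{kt}$. For $kt<n\le k(t+1)$, this candidate is $\bs x_n$, and $\bs r_n$ is also within
$\theta$ of $\bs r_{kt}$ by Lemma \ref{drift} and (\ref{three}). This proves (\ref{track}) throughout
the block, including $n=k(t+1)$, and completes the induction.
\end{IEEEproof}

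The proof of the main result is now complete. The next two parts record consequences of the method.

\subsection{Improved Choice of Parameters}

For slow fading, the radius in Theorem \ref{main} is of order $\hat w^{1/6}$. The parameters entered
the proof only through (\ref{three}), and another solution of those relations gives a smaller order.

\begin{theorem}\label{better}
Let Assumption \ref{ass} hold, and suppose that $\hat w\le\rho$, where $\rho=B/A$. With
$k=\lfloor\sqrt{\rho/\hat w}\rfloor$ and $\alpha=(4/A)\sqrt{\hat w/\rho}$, the approximate policy
satisfies $\|\bs x_n-\bs r_n\|\le4\rho^{3/4}\hat w^{1/4}$ for all $n\ge0$.
\end{theorem}

\begin{IEEEproof}
Take $\theta=2\rho^{3/4}\hat w^{1/4}$. The first relation in (\ref{three}) holds by substitution,
and the second holds because $m+3>\sqrt{\rho/\hat w}$. For the third, we have
$k\hat w\le\sqrt{\rho\hat w}\le\theta/2$ and $\sqrt{k\hat w\rho}\le\theta/2$. The induction in the
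proof of Theorem \ref{main} now applies unchanged.
\end{IEEEproof}

\subsection{Performance of the Greedy Policy}

The clipping lemma also bounds the utility lost by the greedy policy itself. Let $\bs H$ be a random
state with mean $\bar{\bs H}$ and finite variances, and put
$s^2=\frac14\sum_iP_i^2\,\mathrm{Var}(H_i)$. Let $\bs R^*$ maximize $u$ over the throughput region
$$C_a=\big\{\bs R\in\R^M_+:\ \bs R(S)\le\E[f_{\bs H}(S)]\ \text{for all } S\subseteq\mathcal M\big\}.$$
We take $\Rg$ to be measurable, and write $G=u(\bs R^*)-u(\E[\Rg(\bs H)])$ for the loss.

\begin{theorem}\label{gap}
Let $u$ be continuous and concave.
\begin{itemize}
\item[(a)] If $u$ is $B$-Lipschitz, then $G\le Bs$.
\item[(b)] Let $s\le\sigma\le\delta$ with $\delta>0$. If $u\ge0$, and $u$ is $L$-Lipschitz on the
points of $\R^M_+$ within distance $\delta$ of $\bs R^*$, then
$$G\le\frac{\sigma^2}{\delta^2}\,u(\bs R^*)+\Big(1-\frac{\sigma^2}{\delta^2}\Big)L\delta .$$
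\end{itemize}
\end{theorem}

\begin{IEEEproof}
Jensen's inequality gives $C_a\subseteq C(\bar{\bs H})$ and
$G\le u(\bs R^*)-\E[u(\Rg(\bs H))]$. Let $D=\|\bs\Delta(\bar{\bs H},\bs H)\|$, so that
$\E[D^2]=s^2$. By Lemma \ref{clip}(b), the region $C(\bs H)$ contains a point within $D$ of
$\bs R^*$, and the greedy rates have at least the utility of that point. In case (a), this gives
$G\le B\,\E[D]\le Bs$. In case (b), Markov's inequality shows that $D\le\delta$ with probability at
least $1-\sigma^2/\delta^2$. On that event, $u(\Rg(\bs H))\ge u(\bs R^*)-L\delta$, and elsewhere
$u(\Rg(\bs H))\ge0$. Hence
$\E[u(\Rg(\bs H))]\ge(1-\sigma^2/\delta^2)(u(\bs R^*)-L\delta)$.
\end{IEEEproof}

The parameter $\sigma_H$ of \cite[Lemma 5]{PEOM} satisfies $\sigma_H\ge s$, as one sees by keeping
only the singleton sets in its defining sum. Thus, for $\delta\ge\sigma_H$, part (b) is the bound of
\cite[Theorem 5]{PEOM} with the term involving the growth constant deleted. It is a strengthening
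when the subgradients are globally bounded. Otherwise it is a variant, because \cite{PEOM} imposes
its Lipschitz condition outside a ball around the origin rather than near $\bs R^*$.

\section{Conclusion}

We proved the tracking theorem of \cite{PEOM} from one property of the capacity region: subtracting
$\bs\Delta$ and clipping at zero carries feasible rates from one channel state to another. This
property takes the place of the polyhedral distance and the polymatroid arguments, and what remains
is one summation per block. The same tools gave a tracking radius of order $\hat w^{1/4}$ and a
direct bound on the loss of the greedy policy.

\appendix[The Printed Stepsize]

The stepsize displayed in \cite[Theorem 7]{PEOM} is $\alpha_0=(16A/B^2)^{1/3}w'^{2/3}$. The proof
there uses the identity $(\alpha B^2/A)^{1/2}=\theta$, which forces the value in Theorem \ref{main}.
The two values agree only when $A=1$. The following example shows that the conclusion can fail for
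$\alpha_0$.

Take $M=1$, $P_1=1$ and $u(R)=\lambda R$ with $\lambda>0$. Let the fading process be stationary and
ergodic, with support $[0,1]$ and maximum speed $\hat v^1$. Each region
$C(h)=[0,\frac12\log(1+h)]$ has length less than one, so Assumption \ref{ass} holds with
$A=B=\lambda$. Thus $k$ and $\theta$ do not depend on $\lambda$. Fix $\hat v^1$ so small that
$k\ge2$ and $2\theta<1/4$.

By ergodicity, there is a slot $N$ such that the event $\{H(0)\le0.1,\ H(N)\ge0.9\}$ has positive
probability. An iteration with stepsize $\alpha_0$ raises the rate by at most
$\alpha_0\lambda=(16\lambda^2w'^2)^{1/3}$, and the number of iterations up to slot $N$ does not
depend on $\lambda$. Hence, uniformly on this event as $\lambda\to0$,
$$r_N-x_N\ge\frac12\log\frac{1.9}{1.1}-o(1).$$
Since $\frac12\log(1.9/1.1)>0.27>2\theta$, the bound (\ref{track}) fails for small $\lambda$.

\end{document}
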